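\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\Gl}{\mathfrak{G}}
\newcommand{\Kl}{\mathfrak{K}}
\newcommand{\Ul}{\mathfrak{U}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\size}[1]{\|#1\|}
\renewcommand{\phi}{\varphi}

\title{Lyndon's positivity theorem for sparse finite structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{first-order logic, preservation theorems, Lyndon's theorem,
bounded degree, topological minors, treewidth, elementary algorithms}

\begin{document}

\begin{abstract}
Lyndon's theorem, by which monotone first-order sentences are equivalent to
positive ones, fails on the class of all finite structures. We determine where
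it holds among the standard sparse classes. On structures of degree at most $d$
it holds for relations of any arity, and the positive sentence can be computed
in $3$-fold exponential time. For monotonicity in unary predicates we prove a
dichotomy. If $\Gl$ is a graph class closed under topological minors, then the
theorem holds on all classes of structures with Gaifman graphs in $\Gl$ if, and
only if, $\Gl$ omits all large chains of fans.

We also show that the theorem fails on the class of all structures of treewidth
at most $k$, for every $k\geq 3$, although the \L o\'s-Tarski theorem holds
there. On planar structures it fails even for a sentence that is monotone on all
finite structures.
\end{abstract}

\maketitle

\section{Introduction}

Three classical \emph{preservation theorems} match a closure property of the
models of a first-order sentence with a syntactic form. The \L o\'s-Tarski
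theorem does so for extensions and existential sentences, and the homomorphism
preservation theorem for homomorphisms and existential-positive sentences.
\emph{Lyndon's theorem} \cite{Lyndon} says that a sentence stays true whenever
tuples are added to certain relations if, and only if, it is equivalent to a
sentence in which these relations are never negated.

Only the second theorem survives the restriction to finite structures
\cite{Rossman}. The failure of the first is by now known in very strong forms
\cite{DS,CF}. Counterexamples to Lyndon's theorem were found by Ajtai and
Gurevich \cite{AG}, Stolboushkin \cite{Stol} and Kuperberg \cite{Kup}. They use
linear orders, and hence structures that are far from sparse.

Atserias, Dawar and Kolaitis \cite{ADK} began the study of preservation theorems
on sparse classes. They treated homomorphisms (see \cite{DE} for a correction of
the closure conditions needed) and proposed to do the same for the other two
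theorems. Atserias, Dawar and Grohe \cite{ADG} then showed that the
\L o\'s-Tarski theorem holds for acyclic structures, for bounded degree and for
treewidth at most $k$, and that it fails for planar graphs. Lopez \cite{Lopez}
added further classes, among them those of locally bounded tree-depth, under the
usual closure conditions. Harwath, Heimberg and Schweikardt \cite{HHS} gave
elementary algorithms for both theorems on structures of bounded degree. We know
of no earlier result on Lyndon's theorem for these classes, apart from what
follows in degenerate cases. This paper supplies such results.

The first main result (Theorem~\ref{thm:degree}) is Lyndon's theorem for
structures of degree at most $d$. It applies to relations of any arity. It is
also algorithmic in the sense of \cite{HHS}: the positive sentence is computed in
$3$-fold exponential time. The sentence describes a game in which two players fix
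the neighbourhoods of a bounded number of elements.

The second main result (Theorem~\ref{thm:dichotomy}) is a dichotomy for
monotonicity in unary predicates, a case in which Lyndon's theorem already fails
on words \cite{Kup}. Let $\Gl$ be a class of graphs closed under topological
minors. This covers all minor-closed classes as well as the graphs of degree at
most $d$. Then Lyndon's theorem holds on \emph{every} class of structures over
$\Gl$ if, and only if, $\Gl$ does not contain arbitrarily large \emph{fan
chains}. These are outerplanar graphs obtained by attaching a fan to each vertex
of a path. The positive half needs no closure assumption on the class of
structures. For the other two preservation theorems, such assumptions are
necessary already in degree two \cite[Section~3.5]{HHS}.

The negative half of the dichotomy yields \emph{some} class of structures over
$\Gl$ on which the theorem fails. The third main result
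(Theorem~\ref{thm:negative}) concerns the full classes. For each $k\geq 3$,
Lyndon's theorem fails on the class of all structures of treewidth at most $k$,
so it parts company with the \L o\'s-Tarski theorem there. Moreover, some sentence
is monotone on all finite structures and has no positive equivalent on the planar
ones.

Section~\ref{sec:prelim} fixes notation and recalls the game for positive
formulas. Section~\ref{sec:degree} treats bounded degree.
Section~\ref{sec:chains} proves the positive half of the dichotomy.
Section~\ref{sec:negative} contains the counterexamples, and
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and formulas}
Signatures are finite and relational, and structures are finite. They are
non-empty, except that the empty structure is admitted in the inductions of
Section~\ref{sec:chains}. We write $\size{\tau}$ for the sum of the arities in a
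signature $\tau$, and $\size{\phi}$ for the length of a formula. The substructure
of $\A$ induced by $X$ is $\A[X]$. We write $\A\equiv_q\B$ if $\A$ and $\B$
satisfy the same first-order sentences of quantifier rank at most $q$. For
standard facts on games and locality see \cite{Libkin}.

Each signature $\tau$ comes with a set $\pi\subseteq\tau$ of \emph{positive}
symbols. The other symbols and equality are \emph{rigid}. A formula is
\emph{rigid} if it contains no positive symbol. It is \emph{positive} if no
positive symbol is negated in its negation normal form. We write $\A\leq\B$ if
$\A$ and $\B$ have the same universe and the same rigid relations, and
$R^\A\subseteq R^\B$ for all $R\in\pi$. A sentence $\phi$ is \emph{monotone on} a
class $\Cl$ if $\A\models\phi$ and $\A\leq\B$ imply $\B\models\phi$, for all
$\A,\B\in\Cl$. Positive sentences are monotone on every class.

A class $\Cl$ of $\sigma$-structures has the \emph{Lyndon property} if the
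following holds for every finite set $\pi$ of unary symbols outside $\sigma$: each
$\FO(\sigma\cup\pi)$-sentence that is monotone on the class of all
$(\sigma\cup\pi)$-expansions of members of $\Cl$ is equivalent, on that class, to
a positive sentence. If $\pi$ consists of unary symbols, the \emph{colour}
$c(v)\subseteq\pi$ of an element $v$ is the set of positive predicates that
contain $v$.

\subsection{Gaifman graphs and fan chains}
In the Gaifman graph $G_\A$, two distinct elements are adjacent if they occur
together in a tuple of some relation. Degree, distance, treewidth and planarity
of a structure refer to this graph. By $N_r(X)$ we denote the set of elements at
distance at most $r$ from $X$. The class of all structures of degree at most $d$
is $\Cl_d$. In such a structure,
$|N_r(v)|\leq\nu_d(r):=1+d\sum_{i<r}(d-1)^i$. The \emph{$r$-type} of $v$ is the
isomorphism type of $(\A[N_r(v)],v)$.

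A graph $H$ is a \emph{topological minor} of $G$ if some subdivision of $H$ is a
subgraph of $G$. An \emph{$n$-fan} consists of a path on $n$ vertices, the
\emph{rim}, and an \emph{apex} joined to each rim vertex by a \emph{spoke}. There
are two kinds of \emph{fan chains}, both built from $n$ disjoint $n$-fans with
apices $u_1,\dots,u_n$.
\begin{itemize}
\item $F_n$ is obtained by adding the edges $u_iu_{i+1}$.
\item $F_n'$ is obtained by adding a new path $s_1\cdots s_n$ and the edges
$s_iu_i$.
\end{itemize}

\subsection{The positive game}
We write $(\A,\bar a)\preceq_q(\B,\bar b)$ if every positive formula of
quantifier rank at most $q$ that holds of $\bar a$ in $\A$ holds of $\bar b$ in
$\B$. This is the case if, and only if, Duplicator wins the $q$-round
Ehrenfeucht-Fra\"iss\'e game with the following winning condition
\cite{Stol,Kup}: the pebbles define a partial bijection that preserves rigid
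relations in both directions, and positive relations from $\A$ to $\B$. Spoiler
may play in either structure. We use the following facts freely.
\begin{itemize}
\item The relation $\preceq_q$ is transitive and is implied by $\equiv_q$ and by
$\leq$. It implies that the rigid reducts are $\equiv_q$-equivalent.
\item If $(\A,\bar a)\preceq_{q+k}(\B,\bar b)$, then $\preceq_q$ holds after both
structures are restricted to subsets, or expanded by rigid relations, defined from
$\bar a$ and $\bar b$ by the same rigid formulas of rank at most $k$.
\item The relation $\preceq_q$ is compatible with disjoint unions and with
concatenation of linearly ordered words.
\end{itemize}

\begin{lem}\label{lem:criterion}
A sentence $\phi$ is equivalent on $\Cl$ to a positive sentence if, and only if,
there is a $Q$ such that $\A\models\phi$ and $\A\preceq_Q\B$ imply
$\B\models\phi$, for all $\A,\B\in\Cl$.
\end{lem}
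\begin{proof}
Necessity is clear. Conversely, there are finitely many positive sentences of rank
at most $Q$, up to equivalence. For each model $\A\in\Cl$ of $\phi$ form the
conjunction of those true in $\A$, and take the disjunction of these finitely many
conjunctions.
\end{proof}

The next lemma adapts the idea of Schwentick's extension theorem \cite{Schw} to
the positive game.

\begin{lem}\label{lem:layers}
Let $W=2^q+1$. Suppose that rigid unary predicates assign a level
$\lambda(v)\in\{0,\dots,W\}$ to each element of $\A$ and $\B$, and that the levels
of adjacent elements differ by at most $1$. If
$\A[\lambda<W]\preceq_q\B[\lambda<W]$ and $\A[\lambda>0]\preceq_q\B[\lambda>0]$,
then $\A\preceq_q\B$.
\end{lem}
\begin{proof}
Duplicator keeps two numbers $l<u$, initially $0$ and $W$. Every pebble either has
level at most $l$ and was placed in the first of the two given games, or has level
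at least $u$ and was placed in the second. Suppose Spoiler plays at level $m$. If
$m\leq(l+u)/2$, she answers in the first game and replaces $l$ by $\max(l,m)$.
Otherwise she answers in the second game and replaces $u$ by $\min(u,m)$. Each
round leaves at least half of the gap $u-l$, so in the end $u-l>1$. Hence no tuple
of a relation contains pebbles from both games, and she wins.
\end{proof}

\section{Structures of bounded degree}\label{sec:degree}

In this section, the positive symbols may have any arity.

\begin{thm}\label{thm:degree}
Let $d\geq 2$. There is an algorithm which, given an $\FO(\tau)$-sentence $\phi$
of quantifier rank $q$, computes in time
\begin{equation}\label{eq:time}
2^{(\size{\phi}\cdot\nu_d(4^q))^{O(\size{\tau})}}
\end{equation}
a positive sentence $\psi$ with the following property. Let
$\Cl\subseteq\Cl_d$ be a class such that membership of a structure from $\Cl_d$
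depends only on its rigid reduct. If $\phi$ is monotone on $\Cl$, then $\phi$ and
$\psi$ are equivalent on $\Cl$.
\end{thm}

If $\tau$ consists of the symbols of $\phi$, the bound \eqref{eq:time} is $3$-fold
exponential in $\size{\phi}$, and $2$-fold exponential for $d=2$. The theorem
applies to $\Cl_d$ itself. It also shows that every class of bounded degree has
the Lyndon property.

We use the construction of Hanf normal forms by Bollig and Kuske \cite{BK}, in the
form stated in \cite[Theorem~4.1]{HHS}. Let $r:=4^q$, $\nu:=\nu_d(r)$ and
$t:=\size{\phi}(q+1)\nu$. In time \eqref{eq:time} one can compute a sentence
$\phi^H$ that is equivalent to $\phi$ on $\Cl_d$ and is a Boolean combination of
statements ``at least $k$ elements have $r'$-type $\theta$'', where $k\leq t$ and
$r'\leq r$. Let $s$ be the number of $r$-types of degree at most $d$. It is also
bounded by \eqref{eq:time}.

\subsection{The freezing game}
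The game is played on a structure $\C\in\Cl_d$. A \emph{fact} is an expression
$R(\bar v)$, true or not, with $R\in\tau$ and $\bar v$ from $\C$. It
\emph{touches} a set $F$ if some entry of $\bar v$ lies in $F$. We identify a set
of facts with the structure that it forms on the universe of $\C$.

A \emph{position} is a triple $(Y,F,E)$, where $Y$ is a set of \emph{centres}, $F$
is a set of \emph{frozen} elements, and $E$ is a set of facts touching $F$. We
require that $E$ has degree at most $d$ and that $N_r(Y)\subseteq F$, with
distances taken in $E$. The \emph{current structure} $\C_{F,E}$ consists of $E$
and of those facts of $\C$ that do not touch $F$. Each centre has the same
$r$-type in $E$ and in $\C_{F,E}$.

The game starts in $(\emptyset,\emptyset,\emptyset)$. Verifier and Falsifier move
alternately, and Verifier begins. A player either passes or moves from $(Y,F,E)$
to a position $(Y\cup\{v\},F',E')$ such that
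\begin{enumerate}
\item[(M1)] $v\notin Y$, $F\subseteq F'$, $|F'\setminus F|\leq\nu$, and the facts
of $E'$ touching $F$ are exactly those of $E$;
\item[(M2)] fewer than $t$ elements of $Y$ have the same $r$-type in $E'$ as $v$.
\end{enumerate}
In addition, each player has a rule of their own:
\begin{enumerate}
\item[(V)] Verifier must ensure $\C_{F',E'}\leq\C_{F,E}$.
\item[(F)] Falsifier must ensure $\C_{F,E}\leq\C_{F',E'}$ and
$\C_{F',E'}\in\Cl_d$.
\end{enumerate}
By (M1), the type of a centre never changes. By (M2), at most $st$ centres are
chosen. The game ends after two consecutive passes, and thus within $2st+2$ moves.
Verifier wins if $\phi^H$ is true when ``at least $k$ elements'' is read as ``at
least $k$ centres''. Otherwise Falsifier wins.

\begin{lem}\label{lem:freezing}
Let $\Cl$ be as in Theorem~\ref{thm:degree}, let $\phi$ be monotone on $\Cl$, and
let $\C\in\Cl$. Then Verifier has a winning strategy on $\C$ if, and only if,
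$\C\models\phi$.
\end{lem}
\begin{proof}
The following \emph{honest} strategy is available to both players as long as the
current structure has degree at most $d$. Look for an element $v\notin Y$ whose
$r$-type in the current structure is shared by fewer than $t$ centres. If there is
none, pass. Otherwise make $v$ a centre, add its $r$-neighbourhood in the current
structure to $F$, and let $E'$ consist of all facts of the current structure that
touch $F'$. This leaves the current structure unchanged, so the move is legal.

Suppose that one player is honest. This player has passed in the final position.
So for each $r$-type, either all its realisations in the final structure are
centres, or at least $t$ of them are. Counting centres and counting elements
therefore agree up to the threshold $t$, for $r$-types and hence for types of
smaller radius. Thus Verifier wins if, and only if, the final structure satisfies
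$\phi$.

If $\C\models\phi$, let Verifier be honest. By (F), the current structures increase
and stay in $\Cl_d$, and hence in $\Cl$. By monotonicity the final one satisfies
$\phi$. If $\C\not\models\phi$, let Falsifier be honest. By (V), the current
structures decrease. So they stay in $\Cl$, and the final one does not satisfy
$\phi$.
\end{proof}

\subsection{From the game to a sentence: Proof of Theorem~\ref{thm:degree}}
Let $H$ be a bound of the form \eqref{eq:time} for $s$, $t$, $\size{\phi^H}$ and
$\nu!$. Assume first that $\C$ has at least two elements. Then a bit can be
represented by two variables, its value being the truth value of their equality.

A move involves at most $(d+1)\nu$ elements besides the new centre, namely the
newly frozen elements and their neighbours in $E'$. We describe the $i$-th move by
a tuple $\bar z_i$ of variables. It lists these elements, possibly with
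repetitions. It also contains bits that say whether the move is a pass, which
listed elements are frozen, and which facts over the listed elements are added. We
let the game run for exactly $2st+2$ moves, and allow only passes once it has
ended.

Consider the conditions that the $i$-th move leads to a position, obeys (M1) and
(M2), and is a pass if the game has ended, as well as the winning condition. They
depend only on the equalities between the variables, and they can be decided from
these in time polynomial in $H$. By quantifying one bit for each gate of a circuit,
we express them by formulas of size polynomial in $H$ that use equality only.

The statements ``$w\in F$'' and ``$R(\bar w)\in E$'' are also expressible by short
formulas that use equality only. For a positive symbol $R$, rule (V) says
\[
\forall\bar w\,\bigl(R(\bar w)\in E'\setminus E\ \to\ R(\bar w)\bigr),
\]
which is positive. The first part of rule (F) says
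\[
\forall\bar w\,\bigl(R(\bar w)\wedge\text{``$\bar w$ touches $F'$ but not $F$''}
\ \to\ R(\bar w)\in E'\bigr),
\]
whose negation is positive. For a rigid symbol, each rule requires both formulas,
and these are then rigid. The relations of $\C_{F',E'}$ have positive definitions,
so ``some element has more than $d$ neighbours in $\C_{F',E'}$'' is positive too.

Hence legality of the $i$-th move is expressed by a formula $\lambda_i$ which is
positive for odd $i$ and has a positive negation for even $i$. With $\omega$
expressing the winning condition, the sentence
\[
\psi_2\ :=\ \exists\bar z_1\,\bigl(\lambda_1\wedge\forall\bar z_2\,
(\lambda_2\to\exists\bar z_3\,(\lambda_3\wedge\cdots\omega\cdots))\bigr)
\]
is positive and can be computed in time polynomial in $H$. By
Lemma~\ref{lem:freezing}, it agrees with $\phi$ on all members of $\Cl$ with at
least two elements.

For each one-element model of $\phi$, take the conjunction of its true atoms and of
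the negations of its false rigid atoms. Let $\psi_1$ be the existential closure of
the disjunction of these conjunctions. By monotonicity, $\psi_1$ agrees with $\phi$
on the one-element members of $\Cl$. The algorithm outputs
$(\psi_1\wedge\forall x\forall y\,x{=}y)\vee
(\psi_2\wedge\exists x\exists y\,\neg x{=}y)$. \qed

\section{Classes without large fan chains}\label{sec:chains}

From now on, all positive symbols are unary.

\subsection{Summary of this section's main results}

\begin{thm}\label{thm:dichotomy}
Let $\Gl$ be a class of finite graphs that is closed under topological minors. The
following are equivalent.
\begin{enumerate}
\item[(a)] There is an $n$ such that neither $F_n$ nor $F_n'$ belongs to $\Gl$.
\item[(b)] Every class of structures whose Gaifman graphs belong to $\Gl$ has the
Lyndon property.
\end{enumerate}
If \textup{(a)} fails, then \textup{(b)} fails for a class that is closed under
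substructures, and that is closed under disjoint unions if $\Gl$ is.
\end{thm}

Condition (a) holds, for example, for forests, for graphs of bounded degree, for
graphs without long cycles, and for graphs with a feedback vertex set of bounded
size.

We derive (a)$\Rightarrow$(b) from a more general statement. Call a family $\Ul$ of
connected graphs \emph{unavoidable} if for every $r$ there is an $\ell(r)$ such that
each graph of radius at most $r$ containing a path on $\ell(r)$ vertices has a
subgraph in $\Ul$. A \emph{$\Ul$-chain of length $T$} in a graph is a sequence
$V_1,\dots,V_T$ of disjoint vertex sets such that each $V_i$ induces a connected
graph with a subgraph in $\Ul$, and there is an edge between $V_i$ and $V_{i+1}$
for each $i<T$. Its \emph{size} is $\sum_i|V_i|$.

\begin{thm}\label{thm:sandwich}
Let $\Ul$ be unavoidable and let $T\geq1$. For all $\tau$ and $q$ there is a $Q$
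with the following property. If $\A\preceq_Q\B$ are $\tau$-structures whose Gaifman
graphs have no $\Ul$-chain of length $T$, then there are $\A'$ and $\B'$ with
\[
\A\ \leq\ \A'\ \equiv_q\ \B'\ \leq\ \B .
\]
Consequently, every class of structures without $\Ul$-chains of length $T$ has the
Lyndon property.
\end{thm}

The last sentence follows from Lemma~\ref{lem:criterion}, because $\A'$ and $\B'$
have the same rigid reducts as $\A$ and $\B$, respectively. The theorem also covers
every class of locally bounded tree-depth, that is, every class in which the length
of paths inside an $r$-neighbourhood is bounded in terms of $r$. For this, let $T=1$
and let $\Ul$ consist of the connected graphs that are not subgraphs of any Gaifman
graph of the class.

\subsection{Introductory notes on the proof of Theorem~\ref{thm:sandwich}}
We write the colours of $\A'$ and $\B'$ on the elements as rigid \emph{labels}, and
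we keep the old colours. The labels are assigned in several stages, and each stage
preserves $\preceq$ at the cost of some rounds.

A part of the structure without long paths can be labelled so that the labels
repeat the colours on whichever side we choose (Lemma~\ref{lem:paths}). This takes
the place of freezing a neighbourhood in Section~\ref{sec:degree}. It lets us label
everything that is far from the small members of $\Ul$
(Lemma~\ref{lem:complete}). The remaining parts have to be labelled first. They have
bounded diameter, and deleting a bounded number of elements from each of them
shortens its longest chain. So they are handled by induction on $T$.

Since the positive symbols are unary, the Gaifman graph has a rigid definition. We
assume throughout that the signature contains a rigid symbol for its edge relation.
Then $G_{\A[X]}$ is the subgraph of $G_\A$ induced by $X$. We also assume $q\geq1$.

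\subsection{Labellings}
A \emph{labelling} $e$ of a subset of a structure assigns a set $e(v)\subseteq\pi$
to each element $v$ of this subset. It is recorded by new rigid unary predicates,
one for each subset of $\pi$. In a pair $(\A,\B)$ we call $\A$ the left and $\B$ the
right structure. On the left we always require $e(v)\supseteq c(v)$, and on the
right $e(v)\subseteq c(v)$. There are three \emph{modes}. In \emph{free} mode
nothing more is required. In \emph{left-exact} mode we require $e(v)=c(v)$ on the
left, and in \emph{right-exact} mode we require this on the right.

A pair $(\A,\B)$ is \emph{$q$-mixable} in a mode if, in that mode, there are
labellings $e$ of all of $\A$ and $f$ of all of $\B$ with $(\A,e)\preceq_q(\B,f)$.
Replacing the colours by the labels then gives $\A\leq\A'\equiv_q\B'\leq\B$. A class
$\Kl$ of graphs is \emph{$(\tau,q)$-good} in a mode, with \emph{bound} $Q$, if all
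pairs $\A\preceq_Q\B$ of $\tau$-structures with Gaifman graphs in $\Kl$ are
$q$-mixable in that mode. The four lemmas of this subsection hold in each mode.

\begin{lem}\label{lem:delete}
For all $\tau$ and $n$ there is a signature $\tau[n]$ with the following property.
Let $\Kl$ be $(\tau[n],q)$-good with bound $Q$. If
$(\A,\bar a)\preceq_Q(\B,\bar b)$ for $n$-tuples $\bar a,\bar b$ such that
$G_\A-\bar a$ and $G_\B-\bar b$ belong to $\Kl$, then $(\A,\B)$ is $q$-mixable.
\end{lem}
\begin{proof}
Delete $\bar a$ from $\A$. Add, as rigid relations, all relations obtained from a
rigid relation by substituting entries of $\bar a$ for some but not all arguments.
Do the same in $\B$. This defines $\tau[n]$. The resulting structures are related by
$\preceq_Q$, so they are $q$-mixable. Keep their labellings. Since
$c(a_i)\subseteq c(b_i)$, we can label both $a_i$ and $b_i$ by $c(a_i)$, or by
$c(b_i)$ in right-exact mode. Duplicator extends her strategy by matching $a_i$ with
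$b_i$.
\end{proof}

\begin{lem}\label{lem:union}
Let $\Kl$ be a $(\tau,q)$-good class of connected graphs of diameter at most $D$.
Then the class of disjoint unions of members of $\Kl$ is $(\tau,q)$-good.
\end{lem}
\begin{proof}
Let $Q_0$ be a bound for $\Kl$. By the \emph{type} of a labelled $\tau$-structure we
mean its $\equiv_q$-class. Let $N$ be the number of types, and suppose
$\A\preceq_Q\B$ for $Q=Q_0+D+2qN$.

We match components of $\A$ with components of $\B$ and label them. A type is
\emph{full} on one side if at least $q$ matched components on that side have this
type. Suppose that, on either side, some unmatched component has no labelling that
is allowed in the given mode and has a type that is full on that side. Let Spoiler
pebble an element of this component. Lying in the same component is defined by a
rigid formula of rank at most $D$. So, as long as $Q_0+D$ rounds remain,
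Duplicator's answer lies in an unmatched component, and the two components are
related by $\preceq_{Q_0}$. Match them, and label them so that they are related by
$\preceq_q$. On Spoiler's side this adds a component whose type was not full. Hence
the process stops after at most $2qN$ steps.

Now give each unmatched component a labelling whose type is full on its side. Adding
components of a type that already occurs $q$ times does not change the
$\equiv_q$-class of a structure. So each labelled structure is
$\equiv_q$-equivalent to the union of its matched components, and these two unions
are related by $\preceq_q$.
\end{proof}

The next proof follows the usual induction for bounded tree-depth
(cf.\ \cite{EGT}).

\begin{lem}\label{lem:paths}
For all $\ell\geq1$, $\tau$ and $q$, the class of graphs without a path on $\ell$
vertices is $(\tau,q)$-good.
\end{lem}
\begin{proof}
We use induction on $\ell$. For $\ell=1$ there is only the empty graph. For
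$\ell+1$, Lemma~\ref{lem:union} allows us to consider connected graphs only. Let
$\A\preceq_Q\B$ with $Q$ large, and let Spoiler pebble a longest path of $G_\A$.
Duplicator's answer is a longest path of $G_\B$. Any two longest paths of a connected
graph meet, so after deleting the pebbled vertices no path on $\ell$ vertices
remains. Apply Lemma~\ref{lem:delete} and the induction hypothesis for $\tau[\ell]$.
\end{proof}

\begin{lem}\label{lem:local}
Let $X\in\tau$ be a rigid unary symbol. For each $q$ there is a signature $\tau^+$
with the following property. If $\Kl$ is $(\tau^+,q)$-good and $\rho\geq0$, then
there is a $Q$ such that, whenever $\A\preceq_Q\B$ and $N_{\rho+2^q}(X)$ induces a
graph from $\Kl$ in both structures, there are labellings $e$ of $N_\rho(X^\A)$ and
$f$ of $N_\rho(X^\B)$ with $(\A,e)\preceq_q(\B,f)$.
\end{lem}
\begin{proof}
Let $W=2^q+1$. Give level $0$ to $N_\rho(X)$, level $i$ to the elements at distance
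exactly $\rho+i$ from $X$ for $0<i<W$, and level $W$ to all others. Let $\tau^+$
extend $\tau$ by rigid predicates for the levels. They are definable. So, for large
$Q$, the substructures on the levels below $W$ are $q$-mixable, and the substructures
on the levels above $0$ are related by $\preceq_q$. Label the former and then erase
all labels outside level $0$. This preserves $\preceq_q$, and Lemma~\ref{lem:layers}
applies.
\end{proof}

\subsection{Completing a labelling}

\begin{lem}\label{lem:complete}
For all $\tau$, $q$ and every function $\ell\colon\mathbb N\to\mathbb N_{\geq1}$
there are $r^*$ and $Q$ with the following property. Let $\A\preceq_Q\B$ be
$\tau$-structures that are partially labelled in free mode. Suppose that for every
unlabelled element $v$ of either structure and every $r\leq r^*$, there is no path on
$\ell(r)$ vertices in $N_r(v)$. Then the labellings can be extended to all elements,
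in free mode, so that the resulting structures are related by $\preceq_q$.
\end{lem}
\begin{proof}
By Gaifman's theorem \cite{Gaifman} and the compatibility of $\equiv_g$ with disjoint
unions, there are $r_0$ and $g$ such that the following holds in every labelled
$\tau$-structure $\C$. Let $\delta:=2r_0+1$, and call the $\equiv_g$-class of
$(\C[N_{r_0}(v)],v)$ the \emph{local type} of $v$.
\begin{quote}
$(*)$\quad If $\bar w$ has length less than $q$, and $v,v'$ have the same local type
and distance greater than $\delta$ from $\bar w$, then
$(\C,\bar wv)\equiv_q(\C,\bar wv')$.
\end{quote}
Let $N$ be the number of local types, $n:=2qN$ and $\rho:=(q+2)\delta$. For a
partially labelled structure $\C$, let $\widehat\C$ be obtained by labelling each
unlabelled element with its own colour.

\smallskip\noindent\emph{Choosing centres.}
We choose pairs of centres $(a_i,b_i)$, mark them by rigid unary predicates, and
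extend the labellings. We keep the names $\A$ and $\B$ for the current structures.

Suppose that $\A$ has an element $a$ at distance greater than $2\delta$ from all
centres whose local type in $\widehat\A$ is shared by fewer than $q$ centres. Let $b$
be Duplicator's answer to $a$, and make $(a,b)$ a new pair of centres. Label
$N_\rho(a)$ and $N_\rho(b)$ in left-exact mode, retaining the old label wherever there
is one. This does not change $\widehat\A$, apart from the new mark. If instead $\B$
has such an element, proceed symmetrically in right-exact mode. The $\rho$-neighbourhood
of a centre is labelled, so its local type never changes later. Each step therefore
adds, on one side, a centre of a local type that had fewer than $q$ centres. There are
at most $n$ steps.

We check that the steps can preserve $\preceq$. Define $Q_n\leq\dots\leq Q_0$
backwards, starting with $Q_n:=q+\rho+1$, so that step $i$ leads from
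$\preceq_{Q_{i-1}}$ to $\preceq_{Q_i}$. If $N_\rho(a)$ is already labelled and
$Q_{i-1}$ is large, then so is $N_\rho(b)$, and there is nothing to label. Otherwise
both sets contain an unlabelled element. If $w\in N_\rho(a)$ is unlabelled, then
\[
N_{\rho+2^{Q_i}}(a)\ \subseteq\ N_{2\rho+2^{Q_i}}(w),
\]
and likewise for $b$. Provided that $2\rho+2^{Q_i}\leq r^*$, these sets contain no path
on $\ell(2\rho+2^{Q_i})$ vertices. Lemmas~\ref{lem:paths} and~\ref{lem:local} then give
a suitable $Q_{i-1}$. Here $X$ marks the new centres, and the old labels are treated as
part of the signature. Retaining the old labels afterwards is a rigid quantifier-free
redefinition. The numbers $Q_i$ do not depend on $r^*$, so we can put $Q:=Q_0$ and
$r^*:=2\rho+2^{Q_0}$.

When the process stops, the following holds on both sides. The centres have pairwise
distance greater than $2\delta$. Every element at distance greater than $2\delta$ from
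all centres shares its local type with at least $q$ centres. For $0\leq j\leq q$, let
$Z_j$ be the $(j+2)\delta$-neighbourhood of the set of centres. These sets are
labelled. Let $\A^\circ$ and $\B^\circ$ be the expansions of $\A$ and $\B$ by rigid
predicates for them. By the choice of $Q_n$ we have $\A^\circ\preceq_q\B^\circ$.

\smallskip\noindent\emph{The strategy.}
We show $\widehat\A\preceq_q\widehat\B$, where the marks for the centres are dropped.
If $\bar a$ and $\bar b$ have been played after $j$ rounds, Duplicator maintains
$j$-tuples $\bar a^*$ and $\bar b^*$ in $Z_j$ with
\[
(\widehat\A,\bar a)\equiv_{q-j}(\widehat\A,\bar a^*),\qquad
(\A^\circ,\bar a^*)\preceq_{q-j}(\B^\circ,\bar b^*),\qquad
(\widehat\B,\bar b^*)\equiv_{q-j}(\widehat\B,\bar b).
\]
Let Spoiler choose $a$ in $\widehat\A$; the other case is symmetric. Choose $a'$ with
$(\widehat\A,\bar aa)\equiv_{q-j-1}(\widehat\A,\bar a^*a')$. If $a'\in Z_{j+1}$, let
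$a^*:=a'$. Otherwise $a'$ has distance greater than $\delta$ from $\bar a^*$ and
greater than $2\delta$ from all centres. So it shares its local type with $q$ centres.
Each of the $j<q$ entries of $\bar a^*$ is within distance $\delta$ of at most one
centre. Hence one of these $q$ centres, $a^*$, has distance greater than $\delta$ from
$\bar a^*$. By $(*)$ it may replace $a'$.

In both cases $a^*\in Z_{j+1}$. The middle relation yields an answer $b^*\in Z_{j+1}$,
and the last relation yields an answer $b$ to $b^*$. Duplicator plays $b$. At the end
she has won, because on $Z_q$ the labels of $\A^\circ,\B^\circ$ are those of
$\widehat\A,\widehat\B$.
\end{proof}

\subsection{Induction on the chain length: Proof of Theorem~\ref{thm:sandwich}}
Fix an unavoidable family $\Ul$ with its function $\ell$. ``Chain'' means
$\Ul$-chain. Let $\Kl(T,s)$ be the class of graphs that have no chain of length $T$ and
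size at most $s$. It is closed under subgraphs. Theorem~\ref{thm:sandwich} follows at
once from the next statement.

\begin{prop}
For all $T\geq 1$, $\tau$ and $q$ there is an $s$ such that $\Kl(T,s)$ is
$(\tau,q)$-good in free mode.
\end{prop}
\begin{proof}
We use induction on $T$, for all $\tau$ and $q$ simultaneously. Let $r^*$ and $q_1$ be
the radius and the rank that Lemma~\ref{lem:complete} provides for $\tau,q,\ell$. Put
$s_0:=\max_{r\leq r^*}(r+1)\ell(r)$. In a given graph, let $X$ be the set of vertices
that lie in a subgraph from $\Ul$ with at most $s_0$ vertices. This set has a rigid
definition, so we may add a predicate for it.

Suppose that $N_r(v)$ contains a path on $\ell(r)$ vertices, where $r\leq r^*$. Join each
vertex of this path to $v$ by a shortest path. This gives a graph of radius at most $r$
with at most $s_0$ vertices, and it has a subgraph in $\Ul$. Thus $v\in N_{r^*}(X)$. By
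Lemma~\ref{lem:complete}, it is therefore enough to label $N_{r^*}(X)$ on both sides so
that $\preceq_{q_1}$ holds.

For $T=1$ take $s:=s_0$. Then $X$ is empty and we are done.

Now consider chains of length $T+1$. Let $R:=r^*+2^{q_1}$ and $Z:=N_R(X)$. Let $\tau^+$ be
the signature that Lemma~\ref{lem:local} provides for $\tau\cup\{X\}$ and $q_1$. Put
$p:=R+s_0$ and $D:=(T+1)(2p+1)$. By induction, choose $s_1$ such that $\Kl(T,s_1)$ is
$(\tau^+,q_1)$-good, and then $s_2$ such that $\Kl(T,s_2)$ is $(\tau^+[s_1],q_1)$-good. Let
\[
s\ :=\ \max\{\,(T+1)(3p+1),\ s_1+s_2+D\,\}.
\]
By Lemmas~\ref{lem:union} and~\ref{lem:local}, the following two claims complete the proof.

\smallskip\noindent\emph{Claim 1. If $G\in\Kl(T+1,s)$, then each component of $G[Z]$ has
diameter at most $D$.}

Each $z\in Z$ lies in a connected set $Y_z\subseteq Z$ of at most $p$ vertices that contains
a member of $\Ul$: take a shortest path from $z$ to $X$ together with a small member of
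$\Ul$ through its end. If the claim fails, $G[Z]$ has a shortest path on $D$ vertices. Cut it
into $T+1$ segments of $2p+1$ vertices, and add to each segment the set $Y_z$ of its midpoint
$z$. In $G[Z]$, all of $Y_z$ is at distance less than $p$ from $z$. The other segments are at
distance greater than $p$ from $z$, and their midpoints at distance greater than $2p$. So the
enlarged segments are disjoint. They form a chain of length $T+1$ and size at most
$(T+1)(3p+1)$, a contradiction.

\smallskip\noindent\emph{Claim 2. The class of connected graphs in $\Kl(T+1,s)$ of diameter at
most $D$ is $(\tau^+,q_1)$-good.}

Let $\A\preceq_Q\B$ have such Gaifman graphs, with $Q$ large. Membership in $\Kl(T,s_1)$ is
expressed by a rigid sentence. So if $G_\A$ belongs to this class, then so does $G_\B$, and the
pair is $q_1$-mixable. Otherwise, let Spoiler pebble a chain of length $T$ in $G_\A$, listed as
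an $s_1$-tuple $\bar a$. Duplicator's answer $\bar b$ lists a chain of length $T$ in $G_\B$.

We show that $G_\A-\bar a\in\Kl(T,s_2)$. The same argument applies to $G_\B-\bar b$, and
Lemma~\ref{lem:delete} then proves the claim. Suppose that $G_\A$ has a second chain of length
$T$ and size at most $s_2$, disjoint from the first. Take a shortest path between the two chains.
It runs from the $i$-th set of the first to the $j$-th set of the second, say. Add its fewer than
$D$ inner vertices to that $i$-th set. The first chain has an initial or final part of length at
least $(T+1)/2$ that ends in its $i$-th set, and similarly for the second chain and its $j$-th
set. Together these parts form a chain of length at least $T+1$ and size at most $s_1+s_2+D$.
This contradicts $G_\A\in\Kl(T+1,s)$.
\end{proof}

\subsection{Fans: Proof of Theorem~\ref{thm:dichotomy}, (a)$\Rightarrow$(b)}
Let $\Ul_n$ be the family of all subdivisions of the $n$-fan, where $n\geq2$.

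\begin{lem}\label{lem:unavoidable}
The family $\Ul_n$ is unavoidable.
\end{lem}
\begin{proof}
Let $P$ be a path on $(2n)^{r+1}$ vertices in a graph of radius at most $r$. Take a rooted
spanning tree of height at most $r$, and keep only the vertices of $P$ and their ancestors. Some
vertex $u$ of this tree has at least $2n$ children. From $u$, descend through each child to a first
vertex of $P$. These paths are disjoint apart from $u$ and have no inner vertex on $P$. One of the
at most two components of $P-u$ contains $n$ of their ends. This gives a subdivided $n$-fan with
apex $u$.
\end{proof}

\begin{lem}\label{lem:clean}
A graph with a $\Ul_{3n+2}$-chain of length $2n$ has $F_n$ or $F_n'$ as a topological minor.
\end{lem}
\begin{proof}
Let $V_1,\dots,V_{2n}$ be the chain. Choose $x_i,y_i\in V_i$ such that $y_i$ is adjacent to
$x_{i+1}$, and a subdivided $(3n+2)$-fan in $V_i$ with apex $u_i$. From $x_i$, walk inside $V_i$
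until the fan is first met. Continue to $u_i$ along one spoke, preceded if necessary by a piece of
the rim that meets no other spoke. Do the same from $y_i$. The at least $3n$ unused spokes form at
most three runs of consecutive spokes. So $n$ of them are consecutive, and they span a subdivided
$n$-fan that meets the two walks only in $u_i$.

In the union of the two walks, choose a path from $x_i$ to $y_i$ and a shortest path from $u_i$ to
it, ending in $s_i$. The paths from $x_i$ to $y_i$ combine into one path through
$s_1,\dots,s_{2n}$. If $s_i=u_i$ for at least $n$ indices, we obtain a subdivision of $F_n$.
Otherwise we obtain a subdivision of $F_n'$.
\end{proof}

If (a) holds for $n$, where we may assume $n\geq 2$, then by Lemma~\ref{lem:clean} no graph in $\Gl$
has a $\Ul_{3n+2}$-chain of length $2n$. Lemma~\ref{lem:unavoidable} and
Theorem~\ref{thm:sandwich} yield (b). \qed

\section{Counterexamples}\label{sec:negative}

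This section completes the proof of Theorem~\ref{thm:dichotomy} and proves the following.

\begin{thm}\label{thm:negative}
There is a signature with unary and binary rigid symbols and four unary positive symbols for which
the following hold.
\begin{enumerate}
\item Some sentence is monotone on all finite structures, but is not equivalent to a positive
sentence on the planar ones.
\item For each $k\geq3$, some sentence is monotone on the class of all structures of treewidth at
most $k$, but is not equivalent to a positive sentence on that class.
\end{enumerate}
\end{thm}

All three counterexamples use one property of words, which is monotone only under a promise about
parities. In Subsection~\ref{sub:chains} the class of structures guarantees the promise. In
Subsection~\ref{sub:full} the sentence checks it, at a place far away from the colours. The use of
singletons and overlapping pairs as colours is borrowed from Kuperberg \cite{Kup}.

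\subsection{Blocks}
We identify the four positive symbols with the elements of $\mathbb Z_4$. A \emph{cell} is a
non-empty word of colours, and a \emph{block} is a non-empty sequence of cells. The \emph{shape} of
a block is the sequence of the lengths of its cells. A block or shape is \emph{safe} if the number
of cells is odd or every cell has odd length.

For $y\in\{0,1\}$, a cell is \emph{$y$-committed} if one of its colours contains a pair $\{j,j+1\}$
with $j\equiv y \pmod 2$. It is \emph{committed} if this holds for some $y$. It is \emph{pure} if
all its colours are singletons, whose elements are alternately even and odd, beginning with an even
and ending with an odd one. A pure cell has even length. A block is \emph{overfull} if
\begin{itemize}
\item some colour contains $\{0,2\}$ or $\{1,3\}$, or
\item two consecutive cells are $y$-committed for the same $y$, or
\item the first cell is $1$-committed, or the last cell is $0$-committed.
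\end{itemize}
A block is \emph{accepted} if it is overfull, or if some cell is pure and every cell is pure or
committed.

\begin{lem}\label{lem:safe}
If a safe block $w$ is accepted and $w'$ is obtained from it by enlarging colours, then $w'$ is
accepted.
\end{lem}
\begin{proof}
We may assume that $w'$ is not overfull. Then neither is $w$, so $w$ has a pure cell. This cell has
even length, and hence the number of cells is odd. A committed cell stays committed. A pure cell
either is unchanged or receives a colour with at least two elements, and then it is committed,
because $w'$ is not overfull. So every cell of $w'$ is pure or committed. If all were committed,
their commitments would be $0,1,0,\dots$ in this order, and the last cell would be $0$-committed.
Thus some cell of $w'$ is pure.
\end{proof}

We view a block as a linearly ordered structure. The cells are written one after the other, and each
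is followed by a \emph{separator}, which is a rigidly marked position with empty colour.

\begin{lem}\label{lem:blocks}
For every $p$ there are safe blocks $\alpha\preceq_p\beta$ such that $\alpha$ is accepted and
$\beta$ is not.
\end{lem}
\begin{proof}
Let $n=2^p$. Recall that $w^m\equiv_p w^{m+1}$ for every word $w$ and all $m\geq n$. Consider the
cells
\begin{align*}
u&=(\{0\}\{1\})^n\,(\{2\}\{1\})^n,\\
v_0&=\{0,1\}^{2n}\,(\{2,3\}\{0,1\})^n,\\
v_1&=(\{3,0\}\{1,2\})^n\,\{1,2\}^{2n}.
\end{align*}
The cell $u$ is pure, and $u\leq v_0$ and $u\leq v_1$. Obtain $v_y^+$ from $v_y$ by lengthening the
displayed constant run from $2n$ to $2n+1$. Then $v_y^+\equiv_p v_y$. The cell $v_y^+$ has odd length
and is $y$-committed but not $(1-y)$-committed. Writing blocks as sequences of cells, we have
\[
\alpha:=u^{2n+1}\ \equiv_p\ u^{2n}\ \leq\ (v_0,v_1)^n\ \equiv_p\ (v_0^+,v_1^+)^n=:\beta .
\]
Both $\alpha$ and $\beta$ are safe, and $\alpha$ is accepted. The block $\beta$ has no pure cell and
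is not overfull.
\end{proof}

We will use that $\preceq$ carries over, with a fixed loss of rounds, to structures built from a fixed
number of copies of each position, when the new rigid relations have rigid definitions and the
colours are kept on one copy. Duplicator simply answers in the same copy.

\subsection{Fan chains: Proof of Theorem~\ref{thm:dichotomy}, (b)$\Rightarrow$(a)}\label{sub:chains}
If (a) fails, then $\Gl$ contains all $F_n$ or all $F_n'$. Assume the former.

Turn each shape into a structure, its \emph{host}, as follows. The separators are marked as
\emph{apices}. Each position of a cell has a directed \emph{spoke} to the apex of this cell. A
successor relation $S$ links consecutive positions within each cell, and it links consecutive apices.
Predicates \emph{First} and \emph{Last} mark the ends of all these $S$-paths. The linear order is
dropped. The Gaifman graph of a host is a subgraph of some $F_n$.

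Let $\Cl$ be the closure of the hosts of safe shapes under substructures, not necessarily induced,
and also under disjoint unions if $\Gl$ is closed under these. Let $\theta$ say the following.
\begin{itemize}
\item Exactly one apex is in \emph{First}.
\item Every non-apex has a spoke to an apex, and every apex has a spoke from an element of
\emph{First}.
\item Every element outside \emph{First} has an $S$-predecessor, and every element outside
\emph{Last} has an $S$-successor.
\end{itemize}
A non-empty substructure of a host that satisfies the last two conditions contains an apex. It then
contains all apices, and then all cells, each with all its tuples. By the first condition, the models
of $\theta$ in $\Cl$ are exactly the hosts of safe shapes.

Let $\phi$ be the conjunction of $\theta$ and a sentence saying that the block is accepted. By
Lemma~\ref{lem:safe}, $\phi$ is monotone on the expansions of members of $\Cl$. By
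Lemma~\ref{lem:blocks}, for every $Q$ there are such expansions $\A\preceq_Q\B$ with $\A\models\phi$
and $\B\not\models\phi$. By Lemma~\ref{lem:criterion}, $\Cl$ does not have the Lyndon property.

If $\Gl$ contains all $F_n'$, link each apex to a new \emph{companion} element, and move the $S$-edges
and the marks \emph{First} and \emph{Last} from the apices to their companions. Let $\theta$ demand
in addition that each apex has a companion and each companion an apex, and adjust its other
conditions accordingly. The argument is otherwise unchanged. \qed

\subsection{Planar structures and bounded treewidth: Proof of Theorem~\ref{thm:negative}}
\label{sub:full}
We encode a sequence of shapes as a word with one letter for each position of a cell. The letter is
$\#$ at the last position of a block, $|$ at the last position of any other cell, and $\circ$
elsewhere. The words that encode non-empty sequences of \emph{safe} shapes form a regular language.
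Fix a deterministic finite automaton for it.

\smallskip\noindent\emph{The common axioms.}
We use rigid binary symbols $H$, $V$, $S$ and \emph{Spoke}. We use rigid unary symbols for apices,
letters and states, as well as \emph{Left}, \emph{Right}, $M$ and $D$. Let $\theta_0$ express the
following.
\begin{enumerate}
\item[(A1)] $H$ and $V$ are partial injective functions on the non-apices. A non-apex is called
\emph{top} if it has no $V$-predecessor, and \emph{bottom} if it has no $V$-successor. No element is
both. If $H(x,y)$, then $x$ is top iff $y$ is, and $x$ is bottom iff $y$ is.
\item[(A2)] Each non-apex carries exactly one letter, and $V$ preserves letters and membership in
\emph{Left} and \emph{Right} in both directions. A top or bottom element lacks an $H$-predecessor iff
it is in \emph{Left}, and lacks an $H$-successor iff it is in \emph{Right}. Exactly one top element is
in \emph{Left}, and it is not in \emph{Right}.
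\item[(A3)] \emph{Spoke} is a function from the top elements to the apices. Each apex has exactly one
spoke from an element whose letter is not $\circ$; we call this the letter of the apex. If $x$ is top
with letter $\circ$ and $H(x,y)$, then $x$ and $y$ have the same apex. The relation $S$ consists of the
pairs (apex of $x$, apex of $y$) where $x$ is top with another letter and $H(x,y)$.
\item[(A4)] Each bottom element carries exactly one state. It is the state reached by reading the
element's letter from the state of its $H$-predecessor, or from the initial state if there is none.
Bottom elements in \emph{Right} carry an accepting state.
\item[(A5)] $M$ is a set of apices, exactly one of which has the letter $\#$. If $S(u,u')$ and $u$ has
the letter $|$, then $u\in M$ iff $u'\in M$.
\end{enumerate}
In a model of $\theta_0$, following $V$ gives a letter-preserving bijection from the top to the bottom
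elements. We call these disjoint $V$-paths \emph{rungs}. The top elements form one $H$-path and
possibly some $H$-cycles, and so do the bottom elements. Rungs join the first elements of the two
paths, and also their last elements. Call the model \emph{straight} if there are no such cycles and the
bijection preserves $H$.

In a straight model, (A4) shows that the top path encodes a sequence of safe shapes. By (A3) the apices
correspond to its cells, and by (A5) the set $M$ selects one block. Let $\phi_0$ say that this block,
with the colours of the top elements, is accepted. By Lemma~\ref{lem:safe}, $\phi_0$ is monotone on
straight models.

\smallskip\noindent\emph{Monotonicity in part (1).}
Let $\theta_1$ add two axioms to $\theta_0$.
\begin{enumerate}
\item[(B1)] If $H(x,y)$ and $x$ is not bottom, then $H(V(x),V(y))$.
\item[(B2)] All top elements are in $D$. If $H(x,y)$ and $x,y\in D$, then $V(y)$ exists and is in $D$.
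\end{enumerate}
By these axioms, $V$ maps every $H$-cycle inside $D$ to an $H$-cycle inside $D$. Rungs are finite, so
there is no $H$-cycle of top elements. By (B1), the bijection maps the top path onto an $H$-path that
contains all bottom elements. So every finite model of $\theta_1$ is straight. As $\theta_1$ is rigid,
$\theta_1\wedge\phi_0$ is monotone on all finite structures.

\smallskip\noindent\emph{Monotonicity in part (2), for $k=3$.}
Let $\theta_2$ add to $\theta_0$ that $H$ has no cycle with fewer than $65$ elements. We show that every
model of $\theta_2$ of treewidth at most $3$ is straight. We use that such a graph has neither $K_5$ nor
the pentagonal prism as a minor \cite{APC}, and that each of its non-empty minors has a vertex with at
most three neighbours.

The top path, the bottom path and the two rungs at their ends form a cycle $Z_0$. Suppose that there is
an $H$-cycle of top or bottom elements. Contract each such cycle to a vertex and each rung between two
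of them to an edge, and delete everything else. In this minor some vertex has at most three neighbours.
So for some $H$-cycle $Z$, all rungs from $Z$ lead to $Z_0$ or to one of three other $H$-cycles. As $Z$
has at least $65$ rungs, $17$ of them lead to the same cycle $Z'$. By the Erd\H{o}s-Szekeres theorem, five
of these meet $Z$ and $Z'$ in the same or in opposite cyclic orders. This is a subdivided pentagonal
prism, a contradiction.

So the top and bottom elements form paths $a_1\cdots a_m$ and $b_1\cdots b_m$. The rungs join $a_i$ to
$b_{f(i)}$, for a permutation $f$ that fixes $1$ and $m$. Suppose $f(j)<f(i)$ for some $i<j$. Then
$1<i<j<m$. After contracting each rung to an edge, the four sets
\[
\{a_1,b_1,\dots,b_{f(j)}\},\quad \{a_2,\dots,a_i\},\quad \{a_{i+1},\dots,a_{m-1}\},\quad
\{a_m,b_{f(j)+1},\dots,b_m\}
\]
are connected and pairwise adjacent. The set of apices is connected by (A3) and is adjacent to all four.
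This is a $K_5$-minor. Hence $f$ is the identity, and the model is straight. Thus
$\theta_2\wedge\phi_0$ is monotone on the structures of treewidth at most $3$.

\smallskip\noindent\emph{The intended models.}
Let $w$ be a sequence of safe blocks, one of which is marked, and let its cells have $m\geq2$ positions in
total. The structure $\mathrm{Grid}(w)$ has an element $(i,j)$ for all $0\leq i,j<m$, and one apex for
each cell. The relation $H$ increments $j$, and $V$ increments $i$. Column $j$ carries the letter of
position $j$. Row $0$ carries the colours of $w$, and all other colours are empty. Row $m-1$ carries the
run of the automaton. We let $D=\{(i,j):i\leq j\}$, and $M$ consists of the apices of the marked block.
The remaining symbols are interpreted as the axioms prescribe. This is a model of $\theta_1$. It is
planar, as the apices can be drawn above row $0$.

Obtain $\mathrm{Ladder}(w)$ by deleting the $H$-edges outside rows $0$ and $m-1$. This is a model of
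$\theta_2$. Its treewidth is at most $3$. Indeed, if the rungs are single edges, sweep from left to right
with a current apex, top element and bottom element, and advance one of the three at a time. This gives
bags of size $4$, and subdividing the rungs keeps the treewidth at most $3$. Both structures satisfy
$\phi_0$ if, and only if, the marked block is accepted.

\smallskip\noindent\emph{No positive equivalent.}
Given $Q$, let $W=2^Q+1$, and choose $p$ and then $n>W$ sufficiently large. Take $\alpha\preceq_p\beta$
from Lemma~\ref{lem:blocks}. Let $\alpha_0$ and $\beta_0$ be these blocks with all colours empty. With an
underline indicating the marked block, put
\[
w=\alpha_0^{\,n}\ \underline{\alpha}\ \beta_0^{\,n+1},\qquad
w'=\alpha_0^{\,n+1}\ \underline{\beta}\ \beta_0^{\,n}.
\]
We view them as ordered words with rigid marks for the block ends and for the marked block. The marks cost
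at most one round, so comparing the three factors gives $w\preceq_{p-1}w'$. On the other hand, $w$ and
$w'$ have \emph{the same} sequence of shapes.

In the grids and ladders, give level $0$ to the apices and level $\min(i,W)$ to row $i$. The substructures
on the levels above $0$ depend only on the sequence of shapes, so they are identical for $w$ and $w'$. The
substructures on the levels below $W$ do not contain the bottom row. They are obtained from $w$ and $w'$ by
taking $W$ copies of the cell positions and applying rigid definitions that depend only on $W$. So they are
related by $\preceq_Q$ for large $p$. Lemma~\ref{lem:layers} gives
\[
\mathrm{Grid}(w)\preceq_Q\mathrm{Grid}(w')\qquad\text{and}\qquad
\mathrm{Ladder}(w)\preceq_Q\mathrm{Ladder}(w').
\]
In both pairs the left structure satisfies $\phi_0$ and the right one does not. By
Lemma~\ref{lem:criterion}, this proves part (1), and part (2) for $k=3$.

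For $k>3$, use one more unary and one more binary rigid symbol. Demand that there are exactly $k-3$ marked
elements, each adjacent to all other elements, and relativise $\theta_2\wedge\phi_0$ to the unmarked
elements. Each such element raises the treewidth by exactly one, and Duplicator can match these elements
with each other. So the same proof applies. \qed

\section{Concluding remarks}\label{sec:conclusion}

On structures of bounded degree, Lyndon's theorem joins the two preservation theorems of \cite{HHS}: it
holds, and it has an elementary algorithm. For unary predicates and graph classes closed under topological
minors, fan chains are the only obstruction to its holding on all classes of structures. It fails on the
class of all planar structures and, for $k\geq3$, on the class of all structures of treewidth at most $k$.

Several questions remain. We have no lower bound matching the $3$-fold exponential bound of
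Theorem~\ref{thm:degree}. Beyond bounded degree, our positive results cover unary predicates only. For
treewidth $2$, Theorem~\ref{thm:dichotomy} gives subclasses without the Lyndon property, but the status of
the full class is open. Finally, one may ask for a dichotomy for all classes closed under subgraphs. The
natural candidates for the obstructions are fan chains in which each edge is subdivided a bounded number of
times.

\end{document}
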